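\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{const}[thm]{Construction}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Xan}{X^{\mathrm{an}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\exc}{exc}

\title[Lifting rational functions with few additional zeros]{Lifting rational functions on skeleta\\ with few additional zeros}
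\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Baker and Rabinoff, every rational function on the skeleton of a non-archimedean curve lifts to the curve. The lift usually has additional zeros and poles, which cancel on the skeleton. On a Mumford curve of genus $g$, it is known that $g$ such pairs suffice. We determine the exact number of pairs for a general divisor on any curve: it is $g-\gamma$, where $\gamma$ is the maximum genus of the skeleton in the sense of topological graph theory. We also compute the least degree of a lift to a general Mumford curve, for functions that have two-valent zeros and poles and are constant on no cycle. For trivalent skeleta with few short cycles we show that $(1/2+o(1))g$ pairs suffice for all divisors, which is optimal, and that the same number bounds the gonality over the ground field.

\bigskip

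\noindent
MSC: Primary: 14T05; Secondary: 14G22, 14H51, 05C10

\bigskip

\noindent
Keywords: Tropical geometry, skeleta, Mumford curves, break divisors, maximum genus, gonality
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g$ over a complete, algebraically closed non-archimedean field $K$. A skeleton of $X$ is a metric graph $\Gamma$ inside the Berkovich space $\Xan$, and it comes with a retraction $\tau\colon\Xan\to\Gamma$. For $f\in K(X)^*$, the restriction $F$ of $\log|f|$ to $\Gamma$ is piecewise linear with integer slopes, and $\tau_*\divisor(f)=\divisor(F)$. We call $f$ a \emph{lift} of $F$.

Baker and Rabinoff proved that every rational function $F$ on $\Gamma$ has a lift \cite[Theorem 1.1]{BR}. In general it has no lift of the same degree. One has to admit further zeros $x$ and poles $y$ with $\tau(x)=\tau(y)$, and we call such a pair $(x,y)$ \emph{neutral}. Neutral pairs raise the degree of the maps that one builds from lifts, and they create additional unbounded edges in the resulting tropicalizations. This leads to the problem of how many of them are needed.

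The \emph{excess} $\exc(F)$ is the least value of $\deg f-\deg F$ over all lifts $f$ of $F$. One can also prescribe the original zeros and poles on $X$. If $D$ is a divisor on $X$ such that $\tau_*D$ is principal, its \emph{cost} $c(D)$ is the least $n$ such that
\begin{align*}
D\sim\sum_{i=1}^n(x_i-y_i)\qquad\text{with neutral pairs }(x_i,y_i).
\end{align*}
For Mumford curves, the proof of Baker and Rabinoff gives $c(D)\leq g$ and $\exc(F)\leq g$. This is made explicit by Jell \cite[Proposition 3.1, Theorem 3.2]{Jell}, who shows that one may place one pair over each point of a break divisor supported on two-valent points. Lifts of the same degree have been studied when the curve may be chosen together with the function, see for example \cite{ABBR2,MT}. As far as we know, the optimal number of pairs on a given curve has not been determined.

We show that it is governed by a classical invariant of graphs. The genus $g(Y)$ of a connected subgraph $Y$ of $\Gamma$ is its first Betti number plus the sum of the genera of its points. We put
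\begin{align}\label{eq mu}
\mu(\Gamma):=\max\sum_{i}\left\lceil\frac{g(Y_i)}2\right\rceil,
\end{align}
where the maximum runs over all families of pairwise disjoint connected subgraphs $Y_i$. By theorems of Xuong and Nebesk\'y, $\mu(\Gamma)=g-\gamma$. Here $\gamma$ is the largest genus of a closed orientable surface in which $\Gamma$ embeds cellularly, after attaching $h$ loops at each point of genus $h$.

The class of $D$ has a reduction $\red(D)$ in the generalized Jacobian $J(C)$ of the special fiber $C$ of a semistable model (see Construction \ref{const red}).

\begin{theointro}[Theorem \ref{thm general divisor}, Corollary \ref{cor functions}]\label{thmA}
Let $X$ be any smooth projective curve, with skeleton $\Gamma$.
\begin{enumerate}
\item There is a dense open subset $U\subset J(C)$ such that $c(D)=\mu(\Gamma)$ whenever $\red(D)\in U$.
\item On some skeleton containing $\Gamma$ there is a rational function of excess at least $\mu(\Gamma)$.
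\end{enumerate}
\end{theointro}

For a general divisor on a Mumford curve, the bound $g$ is thus optimal exactly when the cycles of $\Gamma$ are pairwise disjoint. If the dual graph is $4$-edge-connected, the correct number is $\lceil g/2\rceil$ (see Example \ref{ex mu}).

Instead of varying the divisor, we may fix a function and vary the curve. Regluing the annuli over the edges of $\Gamma$ by units $u=(u_e)$ produces curves $X_u$ with the same skeleton (see Construction \ref{const twist}).

\begin{theointro}[Theorem \ref{thm general curve}]\label{thmB}
Let $X$ be a Mumford curve with skeleton $\Gamma$. Let $F$ be a rational function that is constant on no cycle of $\Gamma$ and whose divisor is supported on two-valent points. Let $\Gamma_1,\dots,\Gamma_s$ be the connected components of the complement of this support. If the reduction of $u$ is general, then the least degree of a lift of $F$ to $X_u$ is
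\begin{align*}
\deg F+\mu(\Gamma_1)+\dots+\mu(\Gamma_s).
\end{align*}
\end{theointro}

Our third result has no genericity hypothesis. For a graph $G$, denote by $N_L(G)$ the number of vertices that lie on a cycle with fewer than $L$ edges. This number does not involve the edge lengths.

\begin{theointro}[Theorem \ref{thm all divisors}, Corollary \ref{cor asymptotic}]\label{thmC}
Let $X$ be a Mumford curve whose stable dual graph $G$ is trivalent and loopless, and let $L\geq3$. For every skeleton of $X$, all costs and all excesses are at most
\begin{align*}
\mu(G)+\frac{2g-2}{L-1}+N_L(G)\ \leq\ \frac g2+\frac{3g}{L-1}+2N_L(G).
\end{align*}
If $g\to\infty$ and $N_L(G)=o(g)$ for each fixed $L$, then the largest cost and the largest excess, taken over all skeleta, are both $(1/2+o(1))g$.
\end{theointro}

The last hypothesis holds for example when the girth tends to infinity. For graphs with many short cycles we determine the cost of a general divisor, but not the largest cost.

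The proof of Theorem \ref{thmC} does not need an algebraically closed field. The Brill--Noether theorem provides a pencil of degree at most $\lfloor(g+3)/2\rfloor$ only after an extension of the ground field. This extension is the obstacle in the approach to Baker's gonality conjecture by specialization \cite{Baker,BJ}, and Christ and Ma bound the resulting subdivision of the dual graph \cite{CM}. For the curves in the last part of Theorem \ref{thmC}, no extension is needed if one allows an error of $o(g)$.

\begin{theointro}[Theorem \ref{thm gonality}]\label{thmD}
Let $X$ be a smooth projective curve over a complete non-archimedean field $K_0$ with infinite residue field. Assume that $X$ has a semistable model whose special fiber consists of projective lines glued at rational points, with trivalent loopless dual graph $G$. For every $L\geq3$ there is a finite $K_0$-morphism $X\to\Pbb^1$ of degree at most $g/2+3g/(L-1)+2N_L(G)+1$.
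\end{theointro}

We explain the idea of the proofs. As in \cite{BR,Jell}, we correct a divisor by points that lie over a break divisor. A neutral pair over a two-valent point moves $\red(D)$ in only one direction. A pair over a branch point can move it in two, and so it can serve two edges in the complement of a spanning tree, provided that these edges are adjacent. Xuong's theorem tells us how many edges can be paired in this way. Conversely, the part of $\red(D)$ that belongs to a subgraph $Y$ is moved only by pairs over $Y$, which gives the lower bound \eqref{eq mu}. Nebesk\'y's theorem says that the two bounds agree.

The lifting step is carried out in Section \ref{section lifting}. In Section \ref{section optimal} we prove the lower bound and Theorems \ref{thmA} and \ref{thmB}. In Section \ref{section few cycles} we remove the genericity hypothesis by cutting the graph into small trees, each of which contributes a free scaling parameter.

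\subsection*{Conventions}

Unless stated otherwise, $K$ is algebraically closed and complete for a non-trivial non-archimedean absolute value. Its valuation ring is $R$, its residue field is $k$, and $\Lambda=\log|K^*|$. The curve $X$ is smooth, projective and connected, of genus $g\geq1$. Skeleta are finite, and graphs may have multiple edges. A Mumford curve is a curve whose skeleta have first Betti number $g$.

\section{Preliminaries}

\subsection{Skeleta and models}

We refer to \cite{BPR} for the following facts. Let $\Gamma$ be a skeleton of $X$, and let $G$ be the graph structure on $\Gamma$ given by a semistable vertex set. We always choose $G$ without loops. It is the dual graph of the special fiber $C$ of a semistable model $\Xcal$ over $R$. We write $C_v$ for the component of $C$ belonging to a vertex $v$, and $g(v)$ for its genus. A point $x\in X(K)$ satisfies $\tau(x)=v$ if and only if its reduction $\tilde x$ is a smooth point of $C$ that lies on $C_v$. Subdividing $G$ at $\Lambda$-rational points replaces nodes of $C$ by chains of projective lines.

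For a divisor $d$ supported on the vertices of $G$, we write $\Pic^d(C)$ for the variety of line bundles of degree $d(v)$ on each $C_v$. It is a torsor under $J(C):=\Pic^0(C)$, which is a semiabelian variety of dimension $g$. Under a subdivision of $G$, pullback identifies the generalized Jacobians. If $X$ is a Mumford curve, then $J(C)(k)=H^1(G,k^*)$.

Let $Y$ be a connected subgraph of $G$, not necessarily induced. We denote by $C_Y$ the nodal curve obtained by gluing the $C_v$ for $v\in Y$ at the nodes that correspond to edges of $Y$. Its arithmetic genus is $g(Y)$. Pullback along the natural map $\nu\colon C_Y\to C$ gives a homomorphism
\begin{align*}
J(C)\to J(C_Y),\qquad M\mapsto M|_Y.
\end{align*}
This homomorphism is surjective. Indeed, the cokernel of $\Ocal_C\to\nu_*\Ocal_{C_Y}$ has finite support, so the map $H^1(C,\Ocal_C)\to H^1(C_Y,\Ocal_{C_Y})$ of tangent spaces is surjective.

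\subsection{Rational functions and reduction of divisors}

A \emph{rational function} on $\Gamma$ is a continuous piecewise linear function $F\colon\Gamma\to\R$ with integer slopes, whose break points are $\Lambda$-rational and whose values at $\Lambda$-rational points lie in $\Lambda$. The coefficient of $\divisor(F)$ at a point is the sum of the outgoing slopes. We denote by $\deg F$ the degree of the positive part of $\divisor(F)$.

Let $f$ be a lift of $F$ of degree $\deg F+n$. Over each point of $\Gamma$, we match as many zeros of $f$ with poles as possible. This gives
\begin{align}\label{eq decomposition}
\divisor(f)=D-\sum_{i=1}^n(x_i-y_i),
\end{align}
where the pairs $(x_i,y_i)$ are neutral, and the positive and negative parts of $D$ retract to those of $\divisor(F)$. Conversely, any function with a divisor of this form becomes a lift of $F$ after scaling. Hence $\exc(F)$ is the least cost of such a divisor $D$.

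Suppose that $F$ is linear on the edges of $G$. The condition $\log|f|\leq F\circ\tau$ defines a line bundle $\Lcal_F$ on $\Xcal$ with generic fiber $\Ocal_X$. We recall its local generators. Choose $c_v\in K^*$ with $\log|c_v|=F(v)$. Along the smooth part of $C_v$, a generator is $c_v$. Let $e$ be an edge from $v$ to $w$, along which $F$ has slope $m_e$. Near the corresponding node, $\Xcal$ is given by $st=q_e$, where $|s|=1$ at $v$, and a generator is
\begin{align}\label{eq generator}
c_v\,s^{-m_e}=\frac{c_v\,q_e^{-m_e}}{c_w}\cdot c_w\,t^{m_e}.
\end{align}
The restriction of $\Lcal_F$ to $C$ has multidegree $\divisor(F)$. The formation of $\Lcal_F$ is additive in $F$ and compatible with subdivision.

\begin{const}\label{const red}
Let $D$ be a divisor on $X$ with $\tau_*D=\divisor(F)$. Subdivide $G$ so that all points of $D$ retract to vertices. Then $F$ is linear on the edges, and the closure $\overline D$ lies in the smooth locus of the new model. The line bundle $\Ocal(\overline D)\otimes\Lcal_F^{-1}$ has multidegree zero. Its restriction to the special fiber defines an element
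\begin{align*}
\red(D)\in J(C)(k).
\end{align*}
This does not depend on the choices, and it is additive in $D$. It is trivial for $D=\divisor(f)$, since $f$ gives an isomorphism $\Ocal(\overline D)\cong\Lcal_{\log|f|}$.
\end{const}

We will use Deligne's theorem that $\Pic^0_{\Xcal/R}$ is a smooth separated $R$-scheme. This holds for semistable curves over any base \cite[Theorem 9.4/1]{BLR}. A subdivision does not change this scheme, because pullback is an isomorphism on fibers. In particular, the line bundle in Construction \ref{const red} comes from a line bundle of multidegree zero on the original model.

\subsection{The maximum genus of a graph}

Let $H$ be a connected graph with first Betti number $b_1(H)$. In this subsection $H$ may have loops. For a set $A$ of edges, let $\kappa(A)$ be the number of components of $H-A$, and let $o(A)$ be the number of those with odd first Betti number.

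\begin{thm}[Xuong \cite{Xuong}, Nebesk\'y \cite{Nebesky}]\label{thm XN}
The maximum genus $\gamma(H)$ is the largest number of disjoint pairs of adjacent edges in the complement of a spanning tree of $H$. Moreover,
\begin{align*}
b_1(H)-2\gamma(H)=\max_A\big(\kappa(A)+o(A)-|A|-1\big).
\end{align*}
\end{thm}

We define $\mu(G)$ by \eqref{eq mu}, using vertex-disjoint connected subgraphs of $G$. It is unchanged by subdividing edges and by attaching trees whose vertices have genus zero. Thus it is the same for all skeleta of $X$.

\begin{defn}\label{defn sufficient}
A list $v_1,\dots,v_N$ of vertices of $G$, with repetitions allowed, is \emph{sufficient} if there is a spanning tree $T$ for which the following assignments can be made, using no index twice:
\begin{enumerate}
\item to each edge $e\notin T$, an index $j$ such that $v_j$ is an endpoint of $e$;
\item to each vertex $v$, a set of $g(v)$ indices $j$ with $v_j=v$.
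\end{enumerate}
\end{defn}

For a Mumford curve, this says that $\sum v_j$ contains a break divisor in the sense of \cite{MZ,ABKS}.

\begin{lem}\label{lem doubled}
Let $\widehat G$ be obtained from $G$ by attaching $g(v)$ loops at each vertex $v$. Then $\mu:=\mu(G)$ equals $g-\gamma(\widehat G)$, and there is a sufficient list of the form $v_1,v_1,\dots,v_\mu,v_\mu$.
\end{lem}

\begin{proof}
Let $H_i$ be the components of $\widehat G-A$. Then $g=\sum b_1(H_i)+|A|-\kappa(A)+1$, so
\begin{align*}
\frac12\big(g+\kappa(A)+o(A)-|A|-1\big)=\sum_i\left\lceil\frac{b_1(H_i)}2\right\rceil.
\end{align*}
By Theorem \ref{thm XN}, the maximum of the left hand side is $g-\gamma(\widehat G)$. To maximize the right hand side, we may assume that $A$ contains none of the added loops. Every family of disjoint connected subgraphs of $G$, completed by isolated vertices, arises from such an $A$. The maximum is therefore $\mu$.

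Now choose a spanning tree whose complement contains $\gamma(\widehat G)$ disjoint pairs of adjacent edges. Take a common endpoint of each pair, and an endpoint of each of the other $g-2\gamma(\widehat G)$ edges in the complement. Listing each of these $\mu$ vertices twice gives a sufficient list.
\end{proof}

\begin{ex}\label{ex mu}
Assume that all $g(v)$ vanish. If the cycles of $G$ are pairwise disjoint, then $\mu(G)=g$. Conversely, $\mu(G)=g$ forces $g$ disjoint subgraphs of genus one. Their cycles span $H_1(G)$, so $G$ has no other cycles.

If $G$ is $4$-edge-connected and $\kappa(A)\geq2$, then $|A|\geq2\kappa(A)$. The maximum in Theorem \ref{thm XN} is then at most $1$, and so $\mu(G)=\lceil g/2\rceil$.
\end{ex}

\section{Lifting from the special fiber}\label{section lifting}

In this section we lift representations of line bundles by points. Theorem \ref{thm lifting} is a counterpart of \cite[Theorem 3.2]{Jell} for break divisors with arbitrary support. Some additional hypothesis is unavoidable there \cite[Example 3.6]{Jell}, and ours is that the reduction is general.

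In the following proposition, $R$ may be the valuation ring of any complete non-archimedean field. We write $\omega_C$ for the dualizing sheaf.

\begin{prop}\label{prop hensel}
Let $\Xcal$ be a semistable curve over $R$ with special fiber $C$. Let $p_1,\dots,p_N$ be smooth rational points of $C$, not necessarily distinct, such that no non-zero section of $\omega_C$ vanishes at all of them. Let $\varepsilon_j\in\{\pm1\}$, and let $\Lcal$ be a line bundle on $\Xcal$ with $\Lcal|_C\cong\Ocal_C(\sum\varepsilon_jp_j)$. Then there are lifts $x_j\in\Xcal(R)$ of the $p_j$ such that $\Lcal\cong\Ocal_\Xcal(\sum\varepsilon_jx_j)$.
\end{prop}

\begin{proof}
Choose any lifts $z_j\in\Xcal(R)$ of the $p_j$, and consider the morphism of smooth $R$-schemes
\begin{align*}
\alpha\colon(\Xcal^{\mathrm{sm}})^N\to\Pic^0_{\Xcal/R},\qquad(x_j)\mapsto\Ocal\Big(\sum\varepsilon_j(x_j-z_j)\Big).
\end{align*}
On the special fiber, the dual of its differential at $(p_j)$ is, up to signs, the evaluation map
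\begin{align}\label{eq evaluation}
H^0(C,\omega_C)\to\bigoplus_j\omega_C|_{p_j}.
\end{align}
This map is injective by assumption, so $\alpha$ is smooth at $(p_j)$. The line bundle $\Lcal(-\sum\varepsilon_jz_j)$ is an $R$-point of $\Pic^0_{\Xcal/R}$ that reduces to $\alpha((p_j))$. Since $R$ is henselian, it has a preimage $(x_j)$ that reduces to $(p_j)$. As $\Xcal$ has a section and $R$ is local, equality in $\Pic_{\Xcal/R}(R)$ means isomorphism of line bundles.
\end{proof}

We return to our standing assumptions on $K$.

\begin{lem}\label{lem general points}
Let $v_1,\dots,v_N$ be a sufficient list. For general points $p_j\in C_{v_j}$, the map \eqref{eq evaluation} is injective.
\end{lem}

\begin{proof}
Since $\omega_C$ is a line bundle, injectivity is an open condition on the irreducible variety $\prod C_{v_j}$. It is enough to find one tuple that satisfies it, and this tuple may contain nodes.

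Let $T$ be as in Definition \ref{defn sufficient}. If $j$ is assigned to an edge $e\notin T$, let $p_j$ be the node corresponding to $e$. For the indices assigned to a vertex $v$, take $g(v)$ general points of $C_v$. Choose the other points arbitrarily.

Let $\eta\in H^0(C,\omega_C)$ vanish at all $p_j$. By the residue theorem, the residues of $\eta$ at the nodes form a $1$-cycle on $G$ with coefficients in $k$. This cycle is supported on $T$, hence zero. Thus $\eta$ is a regular differential on each $C_v$. It vanishes there at $g(v)$ general points, so $\eta=0$.
\end{proof}

\begin{thm}\label{thm lifting}
Let $v_1,\dots,v_N$ be a sufficient list, let $\varepsilon_j\in\{\pm1\}$, and put $d=\sum\varepsilon_jv_j$. There is a dense open subset $V\subset\Pic^d(C)$ with the following property. For every semistable curve $\Xcal$ over $R$ with special fiber $C$ and every line bundle $\Lcal$ on $\Xcal$ with $\Lcal|_C\in V$, we have
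\begin{align*}
\Lcal\cong\Ocal_\Xcal\Big(\sum\varepsilon_jx_j\Big)
\end{align*}
for sections $x_j$ that reduce to smooth points of $C$ on $C_{v_j}$.
\end{thm}

\begin{proof}
Let $W\subset\prod C_{v_j}$ be the set of tuples of smooth points for which \eqref{eq evaluation} is injective. By Lemma \ref{lem general points}, it is open and non-empty. The map $W\to\Pic^d(C)$ that sends $(p_j)$ to $\Ocal_C(\sum\varepsilon_jp_j)$ is smooth, so its image $V$ is open and dense. Now apply Proposition \ref{prop hensel}.
\end{proof}

\section{Optimal lifts}\label{section optimal}

\subsection{A lower bound}

We say that a neutral pair $(x,y)$ \emph{lies over} a subgraph $Y$ if $\tau(x)$ is a vertex of $Y$ or a point on an edge of $Y$.

\begin{prop}\label{prop lower}
Let $Y$ be a connected subgraph of $G$. There is a proper closed subset $Z_Y\subset J(C_Y)$, depending only on $C$ and $Y$, with the following property. If $D\sim\sum(x_i-y_i)$ with neutral pairs and $\red(D)|_Y\notin Z_Y$, then at least $\lceil g(Y)/2\rceil$ of these pairs lie over $Y$.
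\end{prop}

\begin{proof}
We first describe the reduction of a single neutral pair $(x,y)$.

If $\tau(x)=v$ is a vertex, then $\red(x-y)=\Ocal_C(\tilde x-\tilde y)$. These line bundles form a constructible set $\Delta_v\subset J(C)$ of dimension at most two. They pull back trivially to $C_Y$ if $v\notin Y$.

Suppose that $\tau(x)$ is an interior point of an edge $e$. We compute $\red(x-y)$ on the curve obtained by replacing the node $e$ by a projective line. There it is given by a divisor on that line. Thus $\red(x-y)$ lies in the group $\Delta_e$ of line bundles that become trivial on the partial normalization of $C$ at $e$. This group has dimension at most one. If $e\notin Y$, then $C_Y\to C$ factors through the partial normalization, so $\Delta_e$ pulls back trivially to $C_Y$.

Hence only the pairs over $Y$ contribute to $\red(D)|_Y$. If there are $n$ of them, then $\red(D)|_Y$ lies in the image of a product of $n$ of the finitely many sets $\Delta_v$ and $\Delta_e$. Each such image has dimension at most $2n$. We define $Z_Y$ as the closure of the union of these images over all $n$ with $2n<g(Y)=\dim J(C_Y)$.
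\end{proof}

\subsection{General divisors}

\begin{thm}\label{thm general divisor}
There is a dense open subset $U\subset J(C)$ such that $c(D)=\mu(G)$ for every divisor $D$ with $\tau_*D$ principal and $\red(D)\in U$.
\end{thm}

\begin{proof}
Take the list of Lemma \ref{lem doubled}, and give opposite signs to the two entries of each pair. Then $d=0$, and Theorem \ref{thm lifting} provides a dense open set $V\subset J(C)$. By Construction \ref{const red}, the bundle $\Ocal_X(D)$ extends to a line bundle on $\Xcal$ with special fiber $\red(D)$. If $\red(D)\in V$, we obtain
\begin{align*}
D\sim\sum_{i=1}^{\mu(G)}(x_i-y_i)\qquad\text{with }\tau(x_i)=\tau(y_i)=v_i.
\end{align*}
So $c(D)\leq\mu(G)$.

Next, choose disjoint subgraphs $Y_i$ that attain the maximum in \eqref{eq mu}. Let $U$ be the set of $M\in V$ with $M|_{Y_i}\notin Z_{Y_i}$ for all $i$. It is open and dense, because the maps $J(C)\to J(C_{Y_i})$ are surjective. A neutral pair lies over at most one $Y_i$. Proposition \ref{prop lower} therefore gives $c(D)\geq\mu(G)$ when $\red(D)\in U$.
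\end{proof}

\begin{cor}\label{cor functions}
There is a divisor on $X$ of cost $\mu(G)$. There are also a skeleton $\Gamma'\supset\Gamma$ and a rational function $F$ on $\Gamma'$ with $\exc(F)\geq\mu(G)$.
\end{cor}

\begin{proof}
The map $W\to J(C)$ in the proof of Theorem \ref{thm lifting} is dominant for the list used above. We can thus choose $a_i,b_i\in X(K)$ over $v_i$, with pairwise distinct reductions, such that $\red(\sum(a_i-b_i))\in U$. This proves the first claim.

Choose type II points $a_i'$ and $b_i'$ in the interior of the paths from $v_i$ to $a_i$ and to $b_i$. Let $\Gamma'$ be the union of $\Gamma$ and the segments $[v_i,a_i']$ and $[v_i,b_i']$. Let $F$ vanish on $\Gamma$, and let it have slope $-1$ towards each $a_i'$ and slope $1$ towards each $b_i'$. Then $\divisor(F)=\sum(a_i'-b_i')$.

Given a lift of $F$, write its divisor as in \eqref{eq decomposition}. The points of $D$ have the same reductions on $C$ as the $a_i$ and $b_i$, so $\red(D)\in U$. A pair that is neutral for $\Gamma'$ is also neutral for $\Gamma$. Hence $n\geq\mu(G)$ by Theorem \ref{thm general divisor}.
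\end{proof}

\subsection{General Mumford curves}

In this subsection, $X$ is a Mumford curve and $E$ is the set of edges of $G$.

\begin{const}\label{const twist}
For a vertex $v$, let $U_v\subset\Xan$ be the preimage of the open star of $v$. For an edge $e$ from $v$ to $w$, the preimage of the interior of $e$ is an open annulus, contained in both $U_v$ and $U_w$. Choose a coordinate $s$ that identifies it with $\{|q_e|<|s|<1\}$, where $|s|$ tends to $1$ at $v$, and put $t=q_e/s$. We regard $s$ as a coordinate on the copy of the annulus in $U_v$, and $t$ as a coordinate on the copy in $U_w$. Then $\Xan$ is glued from the $U_v$ by the equations $st=q_e$.

For $u\in(R^*)^E$, we glue by $st=u_eq_e$ instead. The result is a smooth proper analytic curve, and hence the analytification of a projective curve $X_u$ (compare \cite[Theorem 3.24]{ABBR1}). It has skeleton $\Gamma$. The pointed curves $C_v$ are unchanged, so the corresponding model $\Xcal_u$ has special fiber $C$.
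\end{const}

Let $F$ be linear on the edges of $G$. We write $L_u\in\Pic^{\divisor(F)}(C)$ for the restriction to $C$ of the line bundle $\Lcal_F$ on $\Xcal_u$.

\begin{lem}\label{lem twist}
The bundle $L_u$ depends only on the reduction $\tilde u\in(k^*)^E$. If $F$ is constant on no cycle, then $\tilde u\mapsto L_u$ is a surjective morphism onto $\Pic^{\divisor(F)}(C)$.
\end{lem}

\begin{proof}
The restrictions of $L_u$ to the components $C_v$ do not depend on $u$. The coordinates $s$ and $t$ determine cotangent vectors to the two branches at each node, and these do not depend on $u$ either. By \eqref{eq generator}, the gluing constant at $e$ with respect to these vectors is the reduction of $c_v(u_eq_e)^{-m_e}/c_w$. Hence $L_u$ differs from $L_1$ by the class of the cochain $(\tilde u_e^{-m_e})$ in $H^1(G,k^*)$.

If $F$ is constant on no cycle, the edges with $m_e=0$ are contained in a spanning tree. Every class in $H^1(G,k^*)$ is represented by a cochain supported outside this tree. Since $k$ is algebraically closed, every such cochain has the form $(\tilde u_e^{-m_e})$.
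\end{proof}

\begin{thm}\label{thm general curve}
Let $F$ be linear on the edges of $G$ and constant on no cycle. Assume that the support $Z$ of $\divisor(F)$ consists of two-valent vertices, and let $G_1,\dots,G_s$ be the components of $G-Z$. For $\tilde u$ in a dense open subset of $(k^*)^E$, the excess of $F$ on $X_u$ equals $\sum_j\mu(G_j)$.
\end{thm}

The components of $\Gamma\setminus Z$ are the $G_j$ with half open edges attached, together with some open intervals. So this is Theorem \ref{thmB}.

\begin{proof}
For each $G_j$, choose a list and a spanning tree as in Lemma \ref{lem doubled}. Extend the union of these trees to a spanning tree $T$ of $G$. An edge outside $T$ either belongs to some $G_j$ or has an endpoint in $Z$. Each $z\in Z$ is two-valent and lies on an edge of $T$, so it lies on at most one edge outside $T$.

Concatenate the lists for the $G_j$, and append $|\divisor(F)(z)|\geq1$ copies of each $z\in Z$. By the preceding paragraph, the result is sufficient for $G$. Give opposite signs to the two entries of each pair, and give the copies of $z$ the sign of $\divisor(F)(z)$. Then $d=\divisor(F)$. Let $V\subset\Pic^d(C)$ be the open set from Theorem \ref{thm lifting}.

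Suppose that $L_u\in V$. Since the generic fiber of $\Lcal_F$ is trivial, Theorem \ref{thm lifting} yields a principal divisor on $X_u$ that retracts to $\divisor(F)$. Its positive part has degree at most $\deg F+\sum\mu(G_j)$. Thus $\exc(F)\leq\sum\mu(G_j)$.

For the other inequality, choose disjoint connected subgraphs $Y_i$ of $G-Z$ with $\sum_i\lceil g(Y_i)/2\rceil=\sum_j\mu(G_j)$. Write the divisor of a lift as in \eqref{eq decomposition}. The points of $D$ lie over $Z$, so
\begin{align*}
\red(D)|_{Y_i}=L_u^{-1}|_{Y_i}.
\end{align*}
If these bundles avoid the sets $Z_{Y_i}$, then $n\geq\sum\mu(G_j)$ by Proposition \ref{prop lower}.

Both conditions on $L_u$ define dense open subsets of $\Pic^d(C)$. By Lemma \ref{lem twist}, they hold for $\tilde u$ in a dense open set.
\end{proof}

\begin{ex}
Assume that $1\in\Lambda$. Join two vertices $v$ and $w$ by $m$ parallel edges and by a path $v,z_1,z_2,w$, with all edges of length one. Let $F$ take the values $0,-m,m+1,1$ at $v,z_1,z_2,w$. Then $\divisor(F)=(3m+1)(z_1-z_2)$. The graph $G-Z$ has two vertices and genus $m-1$, so its invariant $\mu$ is $\lceil(m-1)/2\rceil$. On a general $X_u$, which has genus $m$, the least degree of a lift is therefore $3m+1+\lfloor m/2\rfloor$.
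\end{ex}

\section{Curves with few short cycles}\label{section few cycles}

In this section, $K_0$ is a complete non-archimedean field with infinite residue field $k_0$. We fix a smooth projective curve $X$ over $K_0$ with a semistable model $\Xcal$. We assume that its special fiber $C$ consists of copies of $\Pbb^1_{k_0}$ glued at rational points, and that the dual graph $G$ is trivalent and loopless. Then $G$ has $2g-2$ vertices. We fix an integer $L\geq3$ and put
\begin{align*}
\beta:=\mu(G)+\frac{2g-2}{L-1}+N_L(G).
\end{align*}

\begin{defn}
Let $S$ be a set of vertices that meets every cycle of $G$. The connected components of the complement of $S$ in the topological space $G$ are called \emph{regions}. A vertex $v\in S$ is \emph{pinched} if two of its edges enter the same region.
\end{defn}

Sets without pinched vertices are essentially the strong separators used by van Dobben de Bruyn and Gijswijt to produce divisors of positive rank on graphs \cite{DG}. The first step of the next proof is the well-known relation between pairings of edges and sets that meet all cycles of a trivalent graph, see \cite{UKG}.

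\begin{lem}\label{lem separator}
There is a set $S$ that meets every cycle, such that $|S|$ plus the number of pinched vertices is at most $\beta$.
\end{lem}

\begin{proof}
Let $S_0$ be the set of vertices in the list of Lemma \ref{lem doubled}. It has at most $\mu(G)$ elements. It contains an endpoint of every edge outside a spanning tree, so $G-S_0$ is a forest.

Root each tree of this forest. As long as some tree has at least $L-1$ vertices, choose a vertex whose subtree has at least $L-1$ vertices, while the subtrees of its children have fewer. Mark this vertex and discard its subtree. This marks at most $(2g-2)/(L-1)$ vertices. Let $S$ be the union of $S_0$ and the marked vertices.

Every region contains at most $L-2$ vertices. A pinched vertex therefore lies on a cycle with at most $L-1$ edges, and there are at most $N_L(G)$ of those.
\end{proof}

\begin{prop}\label{prop all bundles}
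Let $S$ meet every cycle, and let $n$ be $|S|$ plus the number of pinched vertices. Let $B\subset C$ be a finite set of closed points. Every line bundle $\Lcal$ of multidegree zero on $\Xcal$ is isomorphic to $\Ocal(\sum_{i=1}^n(x_i-y_i))$ for sections $x_i,y_i$ with the following properties.
\begin{enumerate}
\item The reductions $\tilde x_i$ and $\tilde y_i$ are distinct smooth points outside $B$, and they lie on the same component $C_v$, with $v\in S$.
\item A vertex of $S$ carries two of these pairs if it is pinched, and one otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
Put $M=\Lcal|_C$. For a region $Q$, let $C_Q\subset C$ be the union of the components $C_v$ with $v\in Q$. If $Q$ is an open edge, let $C_Q$ be the corresponding node. The sets $C_Q$ are disjoint, and each is a tree of projective lines or a point. So $M$ has a nowhere vanishing section $s_Q$ on $C_Q$. We choose general constants $t_Q\in k_0^*$, and we will extend the sections $t_Qs_Q$ to a rational section of $M$.

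Let $v\in S$, and trivialize $M$ on $C_v$. Each of the three nodes on $C_v$ lies on exactly one $C_Q$. Thus we need a rational function on $C_v$ that takes prescribed values $a=(a_1,a_2,a_3)\in(k_0^*)^3$ at the nodes.

A triple of distinct values is taken by a unique function $\varphi_a$ of degree one, and this identifies the space of such triples with $\mathrm{PGL}_2$. Call a triple in $(k_0^*)^3$ \emph{good} if its entries are distinct and the zero and the pole of $\varphi_a$ avoid $B$. Goodness is a dense open condition.

If $v$ is not pinched, then $a_1,a_2,a_3$ are non-zero multiples of three different constants $t_Q$. As $k_0$ is infinite, we can choose the $t_Q$ so that $a$ is good for all such $v$. We then use $\varphi_a$ on $C_v$. If $v$ is pinched, we choose $b\in(k_0^*)^3$ such that both $b$ and $a/b$ are good, and we use $\varphi_b\varphi_{a/b}$.

We obtain $M\cong\Ocal_C(\sum_{i=1}^n(p_i-p_i'))$, where $p_i$ and $p_i'$ are the zeros and poles of these functions of degree one. They are smooth rational points and satisfy (1) and (2).

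It remains to check the hypothesis of Proposition \ref{prop hensel}. Let $\eta\in H^0(C,\omega_C)$ vanish at all $p_i$ and $p_i'$. For $v\in S$, the bundle $\omega_C$ has degree one on $C_v$, and $\eta$ has two distinct zeros there. So $\eta$ vanishes on $C_v$. Its residues then form a $1$-cycle supported on the forest $G-S$, and hence they vanish. As all components are rational, $\eta=0$.
\end{proof}

\begin{thm}\label{thm all divisors}
Let $K_0=K$ be algebraically closed, and let $\Gamma$ be any skeleton of $X$. Then $c(D)\leq\beta$ for every $D$ with $\tau_*D$ principal, and $\exc(F)\leq\beta$ for every rational function $F$ on $\Gamma$.
\end{thm}

\begin{proof}
The skeleton $\Gamma$ is obtained from the skeleton $\Gamma_0$ of the stable model $\Xcal$ by attaching finitely many trees. Let $B$ be the finite set of smooth points of $C$ whose residue discs meet $\Gamma$. The retraction of $D$ to $\Gamma_0$ is again principal. By Construction \ref{const red}, $\Ocal_X(D)$ extends to a line bundle of multidegree zero on $\Xcal$.

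Apply Proposition \ref{prop all bundles} with the set $S$ of Lemma \ref{lem separator}. A point that reduces to a smooth point on $C_v$ outside $B$ retracts to $v$ in $\Gamma$. So all pairs are neutral for $\Gamma$, and $c(D)\leq\beta$. The bound on the excess follows, since $\exc(F)$ is a minimum of costs.
\end{proof}

\begin{cor}\label{cor asymptotic}
We have $\beta\leq g/2+3g/(L-1)+2N_L(G)$. Consider a sequence of curves as in Theorem \ref{thm all divisors} with $g\to\infty$ and $N_L(G)=o(g)$ for each fixed $L$. Then the largest cost and the largest excess, taken over all skeleta, are $(1/2+o(1))g$.
\end{cor}

\begin{proof}
For disjoint subgraphs $Y_i$ we have $\sum g(Y_i)\leq g$, and each $Y_i$ of odd genus contains a cycle. A family of disjoint cycles has at most $(2g-2)/L$ members with at least $L$ edges, and at most $N_L(G)$ other members. Hence
\begin{align*}
\mu(G)\leq\frac g2+\frac{g-1}L+\frac{N_L(G)}2,
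\end{align*}
which gives the inequality for $\beta$. The asymptotic upper bound follows from Theorem \ref{thm all divisors}, letting first $g$ and then $L$ tend to infinity. The lower bound follows from Corollary \ref{cor functions}, since $\mu(G)\geq g/2$.
\end{proof}

Finally, we apply Proposition \ref{prop all bundles} to the trivial line bundle. Together with the inequality for $\beta$ in Corollary \ref{cor asymptotic}, this proves Theorem \ref{thmD}.

\begin{thm}\label{thm gonality}
There is a finite $K_0$-morphism $X\to\Pbb^1$ of degree at most $\beta+1$.
\end{thm}

\begin{proof}
Let $S$ be as in Lemma \ref{lem separator}. Proposition \ref{prop all bundles} gives $f\in K_0(X)^*$ with $\divisor(f)=\sum_{i=1}^n(x_i-y_i)$ and $n\leq\beta$.

Suppose that some $v\in S$ is not pinched. Then exactly one of the pairs reduces to $C_v$, and its two points are distinct. Hence $\divisor(f)\neq0$, and $f$ is the required morphism.

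Otherwise $n=2|S|$. Deleting a vertex of valence at most three lowers the first Betti number by at most two, so $2|S|\geq g$. Thus $\beta+1\geq g+1$. Since $X$ has a rational point, the Riemann--Roch theorem provides a non-constant function of degree at most $g+1$.
\end{proof}

\begin{thebibliography}{ABBR15b}

\bibitem[ABBR15a]{ABBR1}
O.~Amini, M.~Baker, E.~Brugall\'e and J.~Rabinoff.
Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta.
\emph{Res. Math. Sci.} 2, Art.~7, 2015.

\bibitem[ABBR15b]{ABBR2}
O.~Amini, M.~Baker, E.~Brugall\'e and J.~Rabinoff.
Lifting harmonic morphisms II: tropical curves and metrized complexes.
\emph{Algebra Number Theory} 9:267--315, 2015.

\bibitem[ABKS14]{ABKS}
Y.~An, M.~Baker, G.~Kuperberg and F.~Shokrieh.
Canonical representatives for divisor classes on tropical curves and the matrix-tree theorem.
\emph{Forum Math. Sigma} 2, e24, 2014.

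\bibitem[Bak08]{Baker}
M.~Baker.
Specialization of linear systems from curves to graphs.
\emph{Algebra Number Theory} 2:613--653, 2008.

\bibitem[BJ16]{BJ}
M.~Baker and D.~Jensen.
Degeneration of linear series from the tropical point of view and applications.
In \emph{Nonarchimedean and tropical geometry}, Simons Symp., 365--433. Springer, 2016.

\bibitem[BPR13]{BPR}
M.~Baker, S.~Payne and J.~Rabinoff.
On the structure of non-Archimedean analytic curves.
In \emph{Tropical and non-Archimedean geometry}, Contemp. Math. 605, 93--121. Amer. Math. Soc., 2013.

\bibitem[BR15]{BR}
M.~Baker and J.~Rabinoff.
The skeleton of the Jacobian, the Jacobian of the skeleton, and lifting meromorphic functions from tropical to algebraic curves.
\emph{Int. Math. Res. Not.} 2015(16):7436--7472, 2015.

\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud.
\emph{N\'eron models}. Springer, 1990.

\bibitem[CM23]{CM}
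K.~Christ and Q.~Ma.
Bounding the number of graph refinements for Brill--Noether existence.
arXiv:2304.07405, 2023.

\bibitem[DG20]{DG}
J.~van Dobben de Bruyn and D.~Gijswijt.
Treewidth is a lower bound on graph gonality.
\emph{Algebr. Comb.} 3:941--953, 2020.

\bibitem[Jel18]{Jell}
P.~Jell.
Constructing smooth and fully faithful tropicalizations for Mumford curves.
arXiv preprint, 2018.

\bibitem[MT26]{MT}
B.~Mascuch and M.~Teixidor i Bigas.
Divisors and harmonic morphisms on metric graphs of pseudocompact type.
arXiv:2609.38821, 2026.

\bibitem[MZ08]{MZ}
G.~Mikhalkin and I.~Zharkov.
Tropical curves, their Jacobians and theta functions.
In \emph{Curves and abelian varieties}, Contemp. Math. 465, 203--230. Amer. Math. Soc., 2008.

\bibitem[Neb81]{Nebesky}
L.~Nebesk\'y.
A new characterization of the maximum genus of a graph.
\emph{Czechoslovak Math. J.} 31:604--613, 1981.

\bibitem[UKG88]{UKG}
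S.~Ueno, Y.~Kajitani and S.~Gotoh.
On the nonseparating independent set problem and feedback set problem for graphs with no vertex degree exceeding three.
\emph{Discrete Math.} 72:355--360, 1988.

\bibitem[Xuo79]{Xuong}
N.~H.~Xuong.
How to determine the maximum genus of a graph.
\emph{J. Combin. Theory Ser. B} 26:217--225, 1979.

\end{thebibliography}

\end{document}
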